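\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Deformations of an inhomogeneous gauge algebra]{On the knot
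invariants of Chern-Simons theory with a deformed inhomogeneous gauge
algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naot proved that the knot invariants of Chern-Simons theory with an
inhomogeneous gauge algebra $\fg\ltimes\fg^*$, that is, of pure BF theory,
are polynomials in the Alexander-Conway coefficients. We determine, for
every $k$, the invariants that come from deformations of these algebras over
$\C[\e]/\e^{k+1}$, obstructed deformations included. They are spanned by the
products of $\ell_1$-loop, \dots, $\ell_r$-loop invariants of simple Lie
algebras with $\sum_j\lfloor \ell_j/2\rfloor\le k$. Naot's theorem is the
case $k=0$. We draw two conclusions.

1. No one-parameter deformation of BF theory sees more, at any order, than
the cosmological constant sees at that order.

2. The restriction to one parameter matters. With sufficiently many
parameters every Vassiliev invariant appears, although no fixed number of
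parameters gives all of them.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper is about how much of a knot can be seen by a gauge theory that is
infinitesimally close to pure BF theory. Pure BF theory with gauge algebra
$\fg$ is Chern-Simons (CS) theory for the inhomogeneous algebra
$I\fg=\fg\ltimes\fg^*$. Cattaneo et al.\ \cite{CCFM,Ca} connected its
$SU(2)$ version with the Alexander-Conway polynomial. Naot \cite{Na} then
proved, for every $\fg$, that even the untraced holonomy along a long knot
yields only polynomials in the Alexander-Conway coefficients. The directed
diagrams of his proof reappear in the work of Bar-Natan and Dancso on
w-knots \cite{BD}, where the answer is again the Alexander polynomial.

To see more one has to deform $I\fg$, and two deformations are familiar. The
first adds a cosmological constant $\e$ \cite{CCFM}. The second takes $\fg$
to be a Borel subalgebra and gives it $\e$ times its standard cobracket. With
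$\e$ nilpotent, this is the source of the rapidly computable invariants of
Bar-Natan and van der Veen \cite{BV1,BV2}, which are closely tied to
Rozansky's loop expansion \cite{Ro}. There are many other deformations, and
so we ask:

\begin{center}
\emph{Which knot invariants come from CS theory when an inhomogeneous gauge
algebra is deformed in an arbitrary way, to order $\e^k$?}
\end{center}

\vspace{3mm}
The two familiar deformations extend to all orders, and can be understood by
giving $\e$ a non-zero value. In general the Jacobi identity holds only
modulo $\e^{k+1}$ and cannot be repaired, so there is no nearby Lie algebra
to pass to. Such obstructed deformations are natural candidates for the
Vassiliev invariants that semisimple Lie algebras miss \cite{Vo,Li}.

We will answer the question for all $k$. A weight count that extends Naot's
shows first that order $k$ sees at most $2k+1$ loops (section 2.3). The main
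step is a stability statement: a tensor that satisfies the Jacobi identity
modulo $\e^T$ becomes reductive modulo $\e^{T/6}$ after an orthogonal change
of basis, whatever the dimension (section 3.1). This controls all diagrams
with at least four loops, and a separate argument handles two and three
loops (section 3.2). The outcome is a product formula (Theorem
\ref{t:product}). It writes the invariant of \emph{any} metrized Lie algebra
over $\C[\e]/\e^{k+1}$ as an Alexander factor times finitely many factors
that come from simple Lie algebras. The closest earlier result that we know
is Schrijver's \cite{Sch}: over $\C$, and for graphs without legs, every Lie
algebra weight system is that of a reductive Lie algebra.

Turning to BF theory (section 4), we obtain our main result, Theorem
\ref{t:main}. The invariants of order $k$ deformations are exactly the linear
combinations of products of $\ell_j$-loop invariants of simple Lie algebras
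with $\sum_j\lfloor\ell_j/2\rfloor\le k$, and the cosmological constant
already produces all of them. Order zero is Naot's theorem. Order one adds
the whole 2-loop and 3-loop parts of the Kontsevich integral. For deformations
by a cobracket the answer is the same with $\sum_j(\ell_j-1)\le k$, and the
Borel subalgebras suffice (Theorem \ref{t:double}).

The product formula is not a formal consequence of the Jacobi identity, since
it has no analogue over general Artinian rings. This is the subject of
section 5.

\section{\bf Perturbation theory with a deformed inhomogeneous gauge algebra}

We recall the loop expansion (2.1), define the deformations and the spaces
of invariants that will form the answer (2.2), and bound the number of loops
that a deformation can see (2.3). Knots are oriented and have framing zero.
Complex Lie algebras are finite-dimensional.

\subsection{Background on the loop expansion and weight systems}
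As the rigorous form of the perturbation series we use the Kontsevich
integral. Our general references are \cite{BN,CDM}. Let $\cB$ be the complex
vector space of vertex-oriented uni-trivalent graphs modulo the AS and IHX
relations. Univalent vertices are called legs, every component is required
to have a leg, and the degree is half the number of vertices. Symmetrization
identifies $\cB$ with the space of diagrams on an interval, so we may view
the Kontsevich integral $Z(K)=\sum_n Z_n(K)$ in the completion of $\cB$.

Let $\cB_\ell$ be the space of connected diagrams with $\ell$ loops, that is,
with first Betti number $\ell$. It is convenient to allow legless graphs in
$\cB_\ell$ for $\ell\ge2$, although they do not occur in $Z$. We use three
standard facts.

\begin{itemize}
\item[(Z1)] Every Vassiliev invariant of order at most $n$ is $w\circ Z$ for
a functional $w$ on $\cB$ that vanishes in degrees above $n$. The invariant
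$w\circ Z$ determines $w$ on all diagrams having no strut (single edge)
component.
\item[(Z2)] With disjoint union as the product,
$Z(K)=\exp\sum_{\ell,u\ge1}\zeta_{\ell,u}(K)$, where
$\zeta_{\ell,u}(K)\in\cB_\ell$ has $u$ legs and hence degree $u+\ell-1$.
\item[(Z3)] Let $\Delta_K$ be the symmetric Alexander polynomial with
$\Delta_K(1)=1$, and put
\[
\Omega_K(t)=\frac{\sinh(t/2)}{(t/2)\,\Delta_K(e^t)}.
\]
Then $\sum_u\zeta_{1,u}(K)$ is obtained from $\frac12\log\Omega_K(t)$ by
replacing $t^u$ with the wheel $\omega_u$ with $u$ legs \cite{BG,Kr,BLT}.
\end{itemize}

A \emph{metrized Lie algebra} over a commutative $\C$-algebra $R$ is a Lie
algebra $\fd$ over $R$, free of finite rank, with an invariant symmetric
bilinear form of invertible determinant. Its weight system $W_\fd$ takes
values in $U(\fd)$. By the Poincar\'e-Birkhoff-Witt isomorphism and the
metric, we regard $W_\fd(\Gamma)$, for $\Gamma\in\cB$, as a polynomial
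function of $x\in\fd$: put $x$ on every leg and the structure tensor on every
trivalent vertex, and contract. With $h$ the inverse level, the expectation
value of the untraced holonomy is
\[
Z_\fd(K;x)=\sum_n h^n\,W_\fd(Z_n(K))(x).
\]

\begin{definition}
A knot invariant \emph{comes from} $\fd$ if it is a finite sum
$\sum_n\varphi_n(W_\fd(Z_n(K)))$, where the $\varphi_n$ are arbitrary
$\C$-linear functionals on $U(\fd)$.
\end{definition}

As in \cite{Na}, the $\varphi_n$ need not be traces. Normalizing by the value
of the unknot would not change this class of invariants.

Suppose that $R$ is local and finite-dimensional over $\C$. Then $\fd$ has an
orthonormal basis: lift one from the residue field, and multiply it by the
inverse square root of its Gram matrix. So $\fd=R^N$, and the bracket is
given by the alternating tensor
$c(a_1,a_2,a_3)=\langle[a_1,a_2],a_3\rangle$. We identify skew operators with
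alternating 2-tensors, so that $\ad x=c(x,\cdot,\cdot)$.

A diagram with two legs at the same vertex vanishes by AS. Hence $\cB_\ell$,
$\ell\ge1$, is spanned by \emph{hairy graphs}. These consist of a connected
trivalent core with
\[
v=2(\ell-1)
\]
vertices (a circle if $\ell=1$) and of legs attached to its edges. Given any
alternating 3-tensor $c$ and alternating 2-tensor $D$, let $\Gamma(c,D)$ be
the contraction with $c$ at the core vertices of $\Gamma$ and $D$ at the
points where legs are attached. This makes sense without the Jacobi identity.
It is additive under orthogonal direct sums of pairs $(c,D)$, and for
orthogonal $g$ and scalar $\mu$ it satisfies
\begin{equation}\label{e:rules}
\Gamma(gc,gD)=\Gamma(c,D),\qquad \Gamma(\mu c,D)=\mu^v\,\Gamma(c,D).
\end{equation}
For a Lie algebra, $W_\fd(\Gamma)(x)=\Gamma(c,\ad x)$. Dividing the metric by
$\lambda=\mu^2$ replaces $(c,\ad x)$ with $(\mu c,\ad x)$, and therefore
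multiplies $W_\fd(\Gamma)(x)$ by $\lambda^{\ell-1}$.

\subsection{The deformed gauge algebras}
For any complex Lie algebra $\fg$, the duality pairing makes
$I\fg=\fg\ltimes\fg^*$ a metrized Lie algebra. Put $R_k=\C[\e]/\e^{k+1}$.

\begin{definition}
A \emph{deformation of order $k$} of a complex metrized Lie algebra $\fm$ is
a metrized Lie algebra $\fd$ over $R_k$ with $\fd/\e\fd\cong\fm$.
\end{definition}

A deformation need not extend to the next order. For example, if $\fm$ is
abelian then $\e c$ defines a deformation of order one for every alternating
$c$, and it extends only if $c$ satisfies the Jacobi identity. The invariants
that come from $\fd$ are spanned by the coefficients of $h^n\e^j$, $j\le k$,
in the series $Z_\fd(K;x)$, $x\in\fd$.

The only property of $I\fg$ that we will need is that it has no simple ideal.
Indeed, a simple ideal $\fs$ would meet the abelian ideal $\fg^*$ in zero and
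so commute with it. Then
$\langle\fs,\fg^*\rangle=\langle[\fs,\fs],\fg^*\rangle=0$, which gives the
contradiction $\fs\subset\fg^*$.

Fix an invariant metric on every complex simple Lie algebra $\fs$ (the trace
form on $\fsl_n$), and let $c_\fs$ be its structure tensor in an orthonormal
basis. The loop expansion of its knot invariant is
$\log Z_\fs=\sum_\ell\Phi_{\fs,\ell}$, where
\[
\Phi_{\fs,\ell}(K;y)=\sum_u h^{u+\ell-1}\,W_\fs(\zeta_{\ell,u}(K))(y).
\]

\begin{definition}
The space $\cL_\ell$ of \emph{$\ell$-loop invariants of simple Lie algebras}
is spanned by the invariants $K\mapsto W_\fs(\zeta_{\ell,u}(K))(y)$, with
$\fs$ simple, $y\in\fs$ and $u\ge1$. We put
\[
\cV_k=\operatorname{span}\Big\{f_1\cdots f_r\ :\ r\ge0,\ f_j\in\cL_{\ell_j},\
\sum_j\lfloor\ell_j/2\rfloor\le k\Big\}.
\]
\end{definition}

Odd wheels vanish, and $\fsl_2$ gives a non-zero weight to every even wheel.
So by (Z3), $\cV_0$ is the algebra generated by the Alexander-Conway
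coefficients.

\subsection{Order $k$ sees at most $2k+1$ loops}
Naot directs edges by means of the splitting $\fg\oplus\fg^*$. The
substitute for this splitting is the following form of the structure theorem
of Kath and Olbrich \cite{KO}. We include a proof, since we need to keep
track of a derivation.

\begin{lemma}\label{l:grading}
Let $\fm$ be a complex metrized Lie algebra with no simple ideal, $c$ its
structure tensor and $D$ a skew derivation. There is a vector space grading
$\fm=V_{-1}\oplus V_0\oplus V_1$, with $V_i\perp V_j$ for $i+j\ne0$, such
that all components of $c\in\fm^{\otimes3}$ have total weight at least $1$
and all components of $D\in\fm^{\otimes2}$ have total weight at least $0$.
\end{lemma}

\begin{proof}
Let $\fI$ be maximal among the $D$-stable isotropic ideals. Then $\fI^\perp$
is a $D$-stable ideal, and $[\fI,\fI^\perp]=0$ because
$\langle[\fI,\fI^\perp],\fm\rangle=\langle\fI,[\fI^\perp,\fm]\rangle=0$. Both
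$\fm$ and $D$ act by skew derivations on the metrized Lie algebra
$\fq=\fI^\perp/\fI$. If $U\subset\fq$ is stable under all derivations, the
preimage of $U\cap U^\perp$ is a $D$-stable isotropic ideal of $\fm$. By
maximality $U\cap U^\perp=0$, so $\fq=U\oplus U^\perp$ as a Lie algebra.

Apply this to the radical $\fr$ of $\fq$. The preimage $\mathfrak p$ of
$\fr^\perp$ is an ideal of $\fm$ and a central extension of the semisimple
algebra $\fr^\perp$. Hence $[\mathfrak p,\mathfrak p]\cong\fr^\perp$ is a
semisimple ideal of $\fm$. Its simple factors would be ideals of $\fm$, so it
is zero and $\fq$ is solvable. If $\fq\ne0$, let $U$ be the last non-zero
term of its derived series. It is an abelian direct summand, so it does not
lie in $[\fq,\fq]$. Thus $\fq$ is abelian, that is,
$[\fI^\perp,\fI^\perp]\subset\fI$.

Take $V_1=\fI$, a complement $V_0$ of $\fI$ in $\fI^\perp$, and an isotropic
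complement $V_{-1}$ of $\fI$ in $V_0^\perp$. By the two bracket relations
above, the form $c$ vanishes on $V_i\times V_j\times V_l$ when $i+j+l\ge0$.
Since $D$ preserves $\fI$, the form $D$ vanishes on $V_i\times V_j$ when
$i+j\ge1$. The metric identifies $V_i^*$ with $V_{-i}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{p:loops}
Let $\fd$ be a deformation of order $k$ of a metrized Lie algebra with no
simple ideal. For $\Gamma\in\cB_\ell$, $\ell\ge1$, and $x\in\fd$, the value
$W_\fd(\Gamma)(x)$ is divisible by $\e^{\lfloor\ell/2\rfloor}$.
\end{proposition}

\begin{proof}
Write $c=\bar c+\e c'$ and $\ad x=\bar D+\e D'$ with $\bar c$ and $\bar D$
complex, and grade $\C^N$ by Lemma \ref{l:grading}. The components of $c'$
have weight at least $-3$, and those of $D'$ at least $-2$. Expand
$\Gamma(c,\ad x)$ for a hairy graph $\Gamma$. A term with $j$ primed factors
is $\e^j$ times a complete contraction of a tensor whose components have
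weight at least $v-4j$. Only weight zero survives a complete contraction, so
the term vanishes unless $j\ge v/4=(\ell-1)/2$. As $j$ is an integer, this
means $j\ge\lfloor\ell/2\rfloor$.
\end{proof}

This says how many loops are seen, but not which functionals on $\cB_\ell$
occur. We find those next.

\section{\bf Replacing a deformation by simple Lie algebras}

\subsection{Approximate Lie algebras}
Let $\F=\bigcup_m\C((\e^{1/m}))$ be the algebraically closed field of Puiseux
series, $\nu$ its valuation with $\nu(\e)=1$, and $\cO=\{\nu\ge0\}$. For a
matrix or tensor, $\nu$ denotes the least valuation of an entry. If
$g\in O_N(\F)$ and $t$ is a tensor with $r$ indices, then
\begin{equation}\label{e:loss}
\nu(gt)\ge\nu(t)+r\,\nu(g).
\end{equation}
For alternating tensors $c$ and $D$ on $\F^N$, let $D\cdot c$ be the 3-tensor
obtained by letting $D$ act on $c$ as a derivation, and let
\[
J(c)_{pqrs}=\sum_m\big(c_{pqm}c_{mrs}+c_{qrm}c_{mps}+c_{rpm}c_{mqs}\big)
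\]
be the Jacobi tensor. Both constructions are $O_N(\F)$-equivariant.

\begin{definition}
Let $T\ge0$ be rational. The pair $(c,D)$ has \emph{precision} $T$ if its
entries lie in $\cO$, $\nu(J(c))\ge T$ and $\nu(D\cdot c)\ge T$.
\end{definition}

If $T>0$, the constant terms of such a pair form a complex metrized Lie
algebra, the \emph{residue algebra}, with a skew derivation. For a metrized
Lie algebra $\fd$ over $R_k$ and $x\in\fd$, any lift of $(c,\ad x)$ to
alternating tensors over $\C[\e]$ has precision $k+1$.

The first lemma is a semistable reduction, in the spirit of Langton
\cite{La}, with an account of the precision that is lost. Schrijver
\cite{Sch} uses the same scaling along an isotropic ideal for complex Lie
algebras.

\begin{lemma}\label{l:rescale}
Let $(c,D)$ have precision $T$. There are a rational $a\in[0,T/6]$ and
$g\in O_N(\F)$ with $\nu(g)\ge-a$ such that the pair
\[
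(c_1,D_1)=(\e^{-a}gc,\ gD)
\]
has precision $T-6a$, and either $a=T/6$ or its residue algebra has a simple
ideal.
\end{lemma}

\begin{proof}
Call a rational $a\in[0,T/6]$ admissible if some $g\in O_N(\F)$ satisfies
\begin{equation}\label{e:adm}
\nu(g)\ge-a,\qquad \nu(gc)\ge a,\qquad \nu(gD)\ge0.
\end{equation}
Zero is admissible. To see that there is a largest admissible number, we use
the fundamental theorem of tropical geometry \cite[\S3.2]{MS}: the
coordinatewise valuations of the points of a closed subvariety of
$(\F^*)^r$ are exactly the rational points of a finite union of closed
rational polyhedra. Divide the affine variety
$\{(g,gc,gD):g\in O_N(\F)\}$ into finitely many pieces, according to which
coordinates vanish, and apply the theorem to each piece. The conditions
\eqref{e:adm} are non-strict linear inequalities in $a$ and the valuations.
So we are maximizing the bounded linear function $a$ over the rational points
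of finitely many closed rational polyhedra, and the maximum is attained.

Let $a$ be this maximum and $g$ a solution of \eqref{e:adm}. By
\eqref{e:loss},
\[
\nu(J(c_1))\ge T-4a-2a,\qquad \nu(D_1\cdot c_1)\ge T-3a-a.
\]
So $(c_1,D_1)$ has precision $T-6a$.

Suppose that $a<T/6$ and that the residue algebra has no simple ideal. Let
$\bar c,\bar D$ be the constant terms of $c_1,D_1$, and choose $\rho>0$ with
$\nu(c_1-\bar c)\ge\rho$ and $\nu(D_1-\bar D)\ge\rho$. Grade $\C^N$ by Lemma
\ref{l:grading}. For a rational $s$ with $0<s\le\min(\rho/4,\,T/6-a)$, let
$g_s$ multiply $V_i$ by $\e^{is}$. Then $g_s$ is orthogonal,
$\nu(g_s)\ge-s$, and
\[
\nu(g_sc_1)\ge\min(s,\rho-3s)=s,\qquad \nu(g_sD_1)\ge\min(0,\rho-2s)=0.
\]
The matrix $g_sg$ shows that $a+s$ is admissible, a contradiction.
\end{proof}

Once a simple ideal has appeared, it splits off with no loss of precision.
Below, $\ad y$ always refers to the unscaled bracket of $\fs$.

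\begin{lemma}\label{l:split}
Let $(c,D)$ have precision $T>0$, and let $\fs$ be a simple ideal of its
residue algebra. After a change of basis in $O_N(\cO)$,
\[
(c,D)\equiv(\mu c_\fs,\ad y)\oplus(c',D')\pmod{\e^T},
\]
where $\mu\in\cO$, $y\in\fs\otimes\cO$, and $(c',D')$ has precision $T$.
\end{lemma}

\begin{proof}
Choose $m$ so that $\e^T$ and all entries lie in $\C[[\e^{1/m}]]$, and let
$R=\C[[\e^{1/m}]]/\e^T$. Then $L=R^N$ is a metrized Lie algebra over $R$ with
a skew derivation $D$. It is finite-dimensional over $\C$. By Levi's theorem,
applied to the preimage of $\fs$, we may lift $\fs$ to a complex subalgebra
of $L$.

Complete reducibility gives $L=[\fs,L]\oplus L'$, where $L'$ is the
centralizer of $\fs$. The summands are mutually orthogonal $R$-submodules,
hence free and non-degenerate. Since $\fs$ is an ideal of the residue
algebra, $[\fs,L]$ reduces to $\fs$. By Nakayama's lemma
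$[\fs,L]=\fs\otimes R$. Thus $L=(\fs\otimes R)\oplus L'$ as a Lie algebra.

The metric on $\fs\otimes R$ is the fixed one times a unit, which we write as
$\mu^{-2}$. We have $D\fs=D[\fs,\fs]\subset[\fs,L]$, so $D$ preserves the
first summand. Being skew, it preserves the second too. On $\fs\otimes R$ it
equals $\ad y$ for some $y$, by Whitehead's lemma. Take $\mu$ times the fixed
orthonormal basis of $\fs$, together with any orthonormal basis of $L'$. This
basis lifts to an orthonormal basis over $\C[[\e^{1/m}]]$, again by means of
the inverse square root of a Gram matrix. It remains to lift $\mu$, $y$ and
the tensors on $L'$.
\end{proof}

Alternating the two lemmas gives the stability statement.

\begin{proposition}\label{p:stable}
Let $(c,D)$ be a pair on $\F^N$ of precision $T$. There are $g\in O_N(\F)$
and finitely many triples $(\fs_i,\mu_i,y_i)$, with $\fs_i$ simple,
$\sum_i\dim\fs_i\le N$, $\mu_i\in\cO$ and $y_i\in\fs_i\otimes\cO$, such that:
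\begin{enumerate}
\item[(a)] $\nu(g)\ge-T/6$, $\nu(gD)\ge0$, and
$gc\equiv\big(\bigoplus_i\mu_ic_{\fs_i}\big)\oplus0\pmod{\e^{T/6}}$;
\item[(b)] every hairy graph $\Gamma$ with $v\ge2$ core vertices satisfies
\[
\Gamma(c,D)\equiv\sum_i\mu_i^{\,v}\,W_{\fs_i}(\Gamma)(y_i)
\pmod{\e^{T\min(v,6)/6}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $N$. Lemma \ref{l:rescale} gives a number $a$, a matrix
$g_1$ and a pair $(c_1,D_1)$ of precision $T'=T-6a$. By \eqref{e:rules},
\[
\Gamma(c,D)=\e^{va}\,\Gamma(c_1,D_1).
\]
If $T'=0$, as is the case when $N=0$, take $g=g_1$ and no triples.

Otherwise Lemma \ref{l:split} applies. After multiplying $g_1$ by an element
of $O_N(\cO)$, we have
\begin{equation}\label{e:split}
(c_1,D_1)\equiv(\mu c_\fs,\ad y)\oplus(c',D')\pmod{\e^{T'}}.
\end{equation}
The induction hypothesis for $(c',D')$ and $T'$ gives a matrix $g'$ and
triples $(\fs_i,\mu_i',y_i)$. We take $g=(1\oplus g')g_1$, and the triples
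$(\fs,\e^a\mu,y)$ and $(\fs_i,\e^a\mu_i',y_i)$.

Then $\nu(g)\ge-T'/6-a=-T/6$. By \eqref{e:loss}, after $1\oplus g'$ is
applied, the errors in \eqref{e:split} have valuation at least $T'/2$ for the
3-tensor and $2T'/3$ for the 2-tensor. Hence $\nu(gD)\ge0$, and the error in
(a) has valuation at least $a+T'/6=T/6$. By \eqref{e:split} and additivity,
the error in (b) has valuation at least
\[
va+\min(v,6)\,T'/6\ \ge\ \min(v,6)\,(a+T'/6)=\min(v,6)\,T/6.\qedhere
\]
\end{proof}

For $v\ge6$, the factor $\e^{va}$ makes up for all of the precision that was
spent in rescaling. So (b) holds modulo $\e^T$ from four loops on.

\subsection{Two and three loops}
Let $\ell\in\{2,3\}$ and $n=\ell+1$. Let $G_2$ be the theta graph and $G_3$
the tetrahedron, drawn on the sphere with faces $1,\dots,n$. Any two faces
share exactly one edge. Let $z_i-z_j$ stand for attaching a leg to the edge
between the faces $i$ and $j$, pointing into the face $i$. By AS and IHX this
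defines a linear map
\[
\Pi_n\longrightarrow\cB_\ell,\qquad p\longmapsto G_\ell(p),
\]
where $\Pi_n$ is the ring of polynomials in the differences $z_i-z_j$.

\emph{Every element of $\cB_\ell$ is $G_\ell(p)$ for a polynomial $p$ that is
symmetric and even.} For $\ell=3$ this is proved by Moskovich and Ohtsuki
\cite[Theorem 3.1 and \S3.4]{MO}, the even-legged case going back to
Nakatsuru and Dasbach. For $\ell=2$ it is elementary. A hairy dumbbell turns
into theta graphs when we slide the legs off its bridge and apply IHX there.
Rotations of the sphere permute the faces of $G_2$ arbitrarily, and the
reflection that exchanges its two vertices kills odd $p$.

For $S\subset\{1,\dots,n\}$ and $z\in\C^n$, let $z_S\in\fsl_{|S|}$ be the
traceless part of the diagonal matrix with entries $z_i$, $i\in S$.

\begin{lemma}\label{l:gl}
If $p\in\Pi_n$ is symmetric and even, then
\[
2\cdot n!\;p(z)=\sum_{|S|\ge2}(-1)^{n-|S|}\,W_{\fsl_{|S|}}(G_\ell(p))(z_S).
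\]
\end{lemma}

\begin{proof}
An abelian summand contributes nothing. We may therefore use
$\mathfrak{gl}_{|S|}$ and the diagonal matrices themselves, and sum over all
$S$. We recall the $\mathfrak{gl}$ state sum \cite{BN}. One sums over all
ways of keeping or reversing the cyclic order at each core vertex, with a
sign $-1$ for each reversal, and over all labelings by $S$ of the boundary
circles of the resulting ribbon graph. A leg contributes the difference of
the $z_i$ on the two sides of its edge.

The alternating sum over $S$ retains just the labelings that use all $n$
labels. These need $n$ boundary circles, so the ribbon graph has genus zero.
The graph $G_\ell$ has two ribbon structures of genus zero, the given one and
its mirror image, and both have sign $+1$. Each has $n!$ bijective labelings.
Each labeling contributes $p(z)$, because $p$ is symmetric and even.
\end{proof}

Fix $T>0$. Call a linear map $\bigoplus_{r\ge2}\cB_r\to\cO/\e^T$
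\emph{elementary} if it is a finite sum of maps
\[
\Gamma\longmapsto\lambda^{r-1}W_\fs(\Gamma)(y)\qquad(\Gamma\in\cB_r),
\]
with $\fs\in\{\fsl_2,\fsl_3,\fsl_4\}$, $\lambda\in\cO$ and
$y\in\fs\otimes\cO$.

\begin{lemma}\label{l:elem}
Let $b>0$ be rational, and let $\varphi$ be a linear functional on $\Pi_n$
that kills an ideal of finite codimension. Consider the map that sends
$G_\ell(p)$ to $\e^b\varphi(p)$ for symmetric even $p$, and that is zero on
$\cB_r$ for $r\ne\ell$. This map is elementary.
\end{lemma}

\begin{proof}
An ideal of finite codimension contains a product of powers of maximal
ideals. So $\varphi$ is a linear combination of iterated directional
derivatives at finitely many points. By Lemma \ref{l:gl}, the map is well
defined and is a sum of maps of the form
\[
\Gamma\longmapsto\gamma\e^b\,\partial_\xi^{\,m}W_\fs(\Gamma)(y)
\qquad(\gamma\in\C,\ \ y,\xi\in\fs)
\]
on $\cB_\ell$, extended by zero.

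We first remove the derivative. Choose a rational $\delta>0$ with
$\beta=b-m\delta>0$, and an integer $M\ge\max(m,T/\delta)$. By Vandermonde's
determinant there are $\gamma_0,\dots,\gamma_M\in\C$ such that
$\sum_j\gamma_jj^i/i!$ is $1$ for $i=m$ and $0$ for the other $i$ with
$0\le i\le M$. For every complex polynomial $f$ on $\fs$, Taylor's formula
gives
\[
\e^b\,\partial_\xi^{\,m}f(y)\equiv\sum_j\gamma_j\,\e^{\beta}f(y+j\e^\delta\xi)
\pmod{\e^T}.
\]

It remains to treat a map $\Gamma\mapsto\gamma\e^\beta W_\fs(\Gamma)(y)$ on
$\cB_\ell$, extended by zero, where now $y\in\fs\otimes\cO$. Put
$\sigma=\beta/(\ell-1)$ and choose an integer $M'\ge\max(2,T/\sigma)$. By
Newton's identities there are $a_1,\dots,a_{M'}\in\C$ whose $i$-th power sum
is $\gamma$ for $i=\ell-1$ and $0$ for the other $i$ with $1\le i\le M'$. Let
$\lambda_j=a_j\e^\sigma$. Modulo $\e^T$, the sum $\sum_j\lambda_j^{r-1}$ is
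$\gamma\e^\beta$ for $r=\ell$ and zero for every other $r\ge2$.
\end{proof}

\subsection{The product formula}
We can now describe the invariant of any gauge algebra over $R_k$. We regard
$R_k$ as a subring of $\cO/\e^{k+1}$.

\begin{theorem}\label{t:product}
Let $\fd$ be a metrized Lie algebra of rank $N$ over $\C[\e]/\e^{k+1}$, and
let $x\in\fd$. There are finitely many simple Lie algebras $\fs_i$, of
dimension at most $\max(N,15)$, and elements $\lambda_i\in\cO$ and
$y_i\in\fs_i\otimes\cO$, such that
\begin{equation}\label{e:weights}
W_\fd(\Gamma)(x)\equiv\sum_i\lambda_i^{\ell-1}\,W_{\fs_i}(\Gamma)(y_i)
\pmod{\e^{k+1}}
\end{equation}
for all $\ell\ge2$ and all $\Gamma\in\cB_\ell$. Consequently, for every knot
$K$ and modulo $\e^{k+1}$,
\[
Z_\fd(K;x)\equiv\big(\det\Omega_K(h\ad x)\big)^{1/2}\,
\prod_i\exp\Big(\sum_{\ell\ge2}\lambda_i^{\ell-1}\Phi_{\fs_i,\ell}(K;y_i)\Big).
\]
\end{theorem}

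\begin{proof}
Apply Proposition \ref{p:stable} to a lift of $(c,\ad x)$, with $T=k+1$, and
put $\lambda_i=\mu_i^2$. Let $E(\Gamma)\in\cO/\e^T$ be the left side of
\eqref{e:weights} minus the right side, for these triples. Then $E$ vanishes
on $\cB_\ell$ for $\ell\ge4$, and its values on $\cB_2$ and $\cB_3$ are
divisible by $\e^{T/3}$.

All the data are defined over one finite-dimensional algebra
$\C[[\e^{1/m}]]/\e^T$. So, for $\ell=2,3$, we can write $E(G_\ell(p))$ as a
finite sum $\sum_{b>0}\e^b\varphi_b(p)$, with $b<T$ and with complex
functionals $\varphi_b$ on $\Pi_n$. For the same reason there is a non-zero
complex polynomial $q$ that annihilates all the operators $\pm\ad x$ and
$\pm\ad y_i$ modulo $\e^T$. Hence every $\varphi_b$ kills the ideal generated
by the $q(z_i-z_j)$, which has finite codimension. By Lemma \ref{l:elem}, $E$
is elementary. Adding the triples that represent $E$ to our list proves
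\eqref{e:weights}.

The second formula follows from (Z2) and (Z3), since
$W_\fd(\omega_u)(x)=\tr(\ad x)^u$.
\end{proof}

\section{\bf BF theory with a cosmological constant and the most general
knot invariant}

Let $\fs$ be semisimple, with any invariant metric. Regard
$\fs_\e=\fs\otimes\C[\eta]$ as a Lie algebra over $\C[\e]$, where
$\e=\eta^2$, with the metric
\[
\langle a+\eta b,\,a'+\eta b'\rangle=\langle a,b'\rangle+\langle b,a'\rangle .
\]
Then $\fs_\e/\e^{k+1}$ is a deformation of order $k$ of $I\fs$. The CS action
of a connection $A+\eta B$ is proportional to
$\int\tr(B\wedge F_A+\frac{\e}{3}B\wedge B\wedge B)$, so this is BF theory
with cosmological constant $\e$. The next lemma is the weight system form of
its well-known splitting into two CS theories \cite{CCFM}.

\begin{lemma}\label{l:bf}
For $\Gamma\in\cB_\ell$, $\ell\ge1$, and $y,y'\in\fs$,
\[
W_{\fs_\e}(\Gamma)(y+\eta y')=
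\sum_{\pm}(\pm2\eta)^{\ell-1}\,W_\fs(\Gamma)(y\pm\eta y').
\]
\end{lemma}

\begin{proof}
Both sides are polynomials in $\e$, so we may set $\e=\theta^2$ with
$\theta\in\C^*$. The map $a+\eta b\mapsto(a+\theta b,\,a-\theta b)$ is then
an isometric isomorphism onto $\fs\oplus\fs$, where the two metrics are
divided by $2\theta$ and $-2\theta$. Now use \eqref{e:rules}.
\end{proof}

\begin{theorem}\label{t:main}
Let $k\ge0$. The following conditions on a knot invariant $f$ are equivalent.
\begin{enumerate}
\item[(i)] $f$ comes from BF theory to order $k$ in the cosmological
constant, that is, from $\fs_\e/\e^{k+1}$ for some semisimple $\fs$.
\item[(ii)] $f$ comes from a deformation of order $k$ of an inhomogeneous
algebra $I\fg$.
\item[(iii)] $f$ comes from a deformation of order $k$ of a metrized Lie
algebra with no simple ideal.
\item[(iv)] $f\in\cV_k$. That is, $f$ is a linear combination of products of
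$\ell_j$-loop invariants of simple Lie algebras with
$\sum_j\lfloor\ell_j/2\rfloor\le k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (i) implies (ii) and that (ii) implies (iii).

Let $\fd$ be as in (iii). The coefficient of $\e^j$ in
$W_\fd(\zeta_{\ell,u}(K))(x)$ lies in $\cL_\ell$. For $\ell\ge2$ this follows
from Theorem \ref{t:product}, because the coefficients of the polynomial
$W_\fs(\zeta_{\ell,u}(K))$ lie in $\cL_\ell$. For $\ell=1$ it holds because
$\fsl_2$ detects the wheels. By Proposition \ref{p:loops}, this coefficient
is zero unless $\lfloor\ell/2\rfloor\le j$. Exponentiating as in (Z2), we
find that the coefficient of $h^n\e^j$ in $Z_\fd(K;x)$ lies in $\cV_j$. So
(iii) implies (iv).

Now consider the family of all series $Z_{\fs_\e}(K;y+\eta y')$, and let
$\cC_j$ be the span of their coefficients of $h^n\e^j$, $n\ge0$. The family
is closed under products, by taking direct sums. By Lemma \ref{l:bf}, it is
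also closed under the following substitutions, where $\alpha\in\C^*$.
\begin{itemize}
\item To get $\e\mapsto\alpha^2\e$, divide the metric by $\alpha$ and
multiply $y'$ by $\alpha$.
\item To get $h\mapsto\alpha h$, divide the metric by $\alpha$ and multiply
$y$ and $y'$ by $\alpha$.
\end{itemize}
Multiply two series of the family, after rescaling $h$ and $\e$ in the second
one. Each coefficient of the product is a polynomial in the two scaling
factors, and separating its monomials shows that
$\cC_i\,\cC_j\subset\cC_{i+j}$. It follows that the coefficient of $h^n\e^j$
in $\log Z_{\fs_\e}$ also lies in $\cC_j$.

Take $\fs$ simple and $y'=y$. By Lemma \ref{l:bf}, this logarithm is
\[
\sum_{\ell,u\ge1}h^{u+\ell-1}\,W_\fs(\zeta_{\ell,u}(K))(y)\,
\sum_\pm(\pm2\eta)^{\ell-1}(1\pm\eta)^u .
\]
The degrees in $h$ and in $y$ separate the pairs $(\ell,u)$. The coefficient
of $\e^{\lfloor\ell/2\rfloor}$ in the inner sum is $2^\ell$ for odd $\ell$
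and $2^\ell u$ for even $\ell$, so it is never zero. Hence
$\cL_\ell\subset\cC_{\lfloor\ell/2\rfloor}$, and
$\cV_k\subset\cC_0+\dots+\cC_k$. Each element of this sum involves finitely
many algebras $\fs$ and comes from their direct sum. So (iv) implies (i).
\end{proof}

For $k=0$, the implication from (ii) to (iv) is the main theorem of
\cite{Na}. The first order has an equally explicit answer.

\begin{corollary}
The space $\cV_1$ is generated, as a module over the algebra of
Alexander-Conway coefficients, by $1$ and by all coefficients of the 2-loop
and 3-loop parts of the Kontsevich integral. For every $k$ the inclusion
$\cV_k\subset\cV_{k+1}$ is strict. A metrized Lie algebra $\fd$ over $R_k$
gives only invariants in $\cV_k$ if and only if $\fd/\e\fd$ has no simple
ideal.
\end{corollary}

\begin{proof}
By Lemma \ref{l:gl}, the weight systems of $\fsl_2$, $\fsl_3$ and $\fsl_4$
together are injective on $\cB_2$ and on $\cB_3$. This gives the first
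statement.

Put $\ell=2k+2$, and let $\Gamma\in\cB_\ell$ be $\omega_2$ with $\ell-1$
bubbles inserted in an edge of its circle. For simple $\fs$, each bubble
multiplies the weight by a non-zero scalar, so $W_\fs(\Gamma)\ne0$. By
Theorem \ref{t:main} and Proposition \ref{p:loops}, every element of $\cV_k$
is $w\circ Z$ with $w(\Gamma)=0$. Hence, by (Z1), the subspace $\cL_\ell$ of
$\cV_{k+1}$ does not lie in $\cV_k$. Finally, a simple ideal of $\fd/\e\fd$
is an orthogonal direct summand. If there is one, then $W_\fd(\Gamma)\ne0$,
and $\fd$ gives an invariant outside $\cV_k$.
\end{proof}

The same method settles the deformations of the kind used in \cite{BV1,BV2}.
Let $\mathfrak a$ be a Lie bialgebra over $R_k$, free of finite rank, whose
cobracket is divisible by $\e$. Its Drinfeld double
$\mathfrak a\oplus\mathfrak a^*$ is a deformation of
$I(\mathfrak a/\e\mathfrak a)$.

\begin{theorem}\label{t:double}
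A knot invariant comes from such a double if and only if it is a linear
combination of products $f_1\cdots f_r$ with $f_j\in\cL_{\ell_j}$ and
$\sum_j(\ell_j-1)\le k$. Each of these invariants already comes from a Borel
subalgebra of a semisimple Lie algebra, with $\e$ times a standard cobracket.
\end{theorem}

\begin{proof}
Give $\mathfrak a$ weight $-1$ and $\mathfrak a^*$ weight $1$. The structure
tensor of the double is $c_0+\e c'$, where the bracket $c_0$ has weight $1$
and $c'$ has weight $-1$. Accordingly $\ad x=D_0+\e D'$, with weights at
least $0$ and at least $-2$. The count in Proposition \ref{p:loops} now gives
$v-2j\le0$, so the weight of an $\ell$-loop diagram is divisible by
$\e^{\ell-1}$. With Theorem \ref{t:product}, this proves necessity as before.

Let $\fs$ be semisimple with any invariant metric, with Cartan and Borel
subalgebras $\mathfrak h\subset\mathfrak b$. The standard cobracket of
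$\mathfrak b$ has the orthogonal sum $\fs\oplus\mathfrak h$ as its double,
and $y\in\mathfrak b$ has component $y$ in $\fs$. Multiplying the cobracket
by a number $\e\ne0$ divides the metric of the double by $\e$. So the weight
of $\Gamma\in\cB_\ell$ at $y\in\mathfrak b$ is
$\e^{\ell-1}W_\fs(\Gamma)(y)$, as a polynomial in $\e$. The resulting series
$\exp\sum_\ell\e^{\ell-1}\Phi_{\fs,\ell}(K;y)$ again form a family that is
closed under products and under rescaling $h$ and $\e$. Every element of
$\fs$ is conjugate to one in $\mathfrak b$, so all of $\cL_\ell$ occurs at
order $\e^{\ell-1}$ in their logarithms. The last part of the proof of
Theorem \ref{t:main} now applies unchanged.
\end{proof}

\section{\bf Discussion: more than one parameter}

By Theorem \ref{t:product}, a combination of connected diagrams that is
killed by all simple Lie algebras is killed by every metrized Lie algebra
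over $\C[\e]/\e^{k+1}$. Our proof used a valuation, and the statement does
depend on the base. Say that a gauge algebra has \emph{$d$ parameters} if it
is a metrized Lie algebra over a finite-dimensional local $\C$-algebra
generated by $d$ elements.

We need a construction of Vogel \cite{Vo}, in the form given by Lieberum
\cite[Propositions 1 and 2]{Li}. Vogel's algebra $\Lambda$ consists of
antisymmetric combinations of connected diagrams with three legs. It acts on
connected diagrams by insertion at a trivalent vertex, and the result does
not depend on the vertex. There is an element $P\in\Lambda$, raising the
degree and the loop number by $15$, whose tensor $P(c_\fs)$ vanishes for
every simple Lie algebra $\fs$. For generic $\alpha$, inserting $P$
multiplies the weight system of the superalgebra $D(2,1;\alpha)$ by a
non-zero scalar, and $\omega_4$ has non-zero weight. Hence $P^m\omega_4\ne0$
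for all $m$.

Part (a) of the next theorem is an instance of the usual correspondence
between graphs and invariant tensors in large dimension; compare the
categorical result of Hinich and Vaintrob \cite{HV}. Part (b) uses
Proposition \ref{p:stable} once more.

\begin{theorem}\label{t:param}
\textup{(a)} For every $n$ there is a gauge algebra with finitely many
parameters, reducing to an inhomogeneous algebra, from which all Vassiliev
invariants of order at most $n$ come.

\textup{(b)} For every $d\ge1$ there is a Vassiliev invariant of order
$105d+4$ that is not a linear combination of invariants coming from gauge
algebras with $d$ parameters.
\end{theorem}

\begin{proof}
(a) Take an even $N\ge3n$ and an alternating tensor $c$ on $\C^N$ with
indeterminate entries. Let $R$ be the polynomial ring in these entries,
modulo the entries of $J(c)$ and all monomials of degree above $2n$. Then
$\fd=R^N$ is a metrized Lie algebra. It reduces to $I\fg$ with $\fg$ abelian.

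Let $w$ be a functional on $\cB$ that vanishes in degrees above $n$. Extend
it by zero to diagrams with a legless component. Call a monomial in the
$c_{pqr}$ and $x_p$ \emph{good} if, for some $e$, its indices are $1,\dots,e$
and each occurs exactly twice. Joining equal indices turns a good monomial
into a diagram $\Gamma$ with $e$ edges. Let $\tau$ send it to $w(\Gamma)/e!$,
and send all other monomials to zero. This is consistent with the
antisymmetry of $c$, by AS.

Multiply $J(c)_{pqrs}$ by a monomial. For each value of the summation index,
either none of the three terms is good, or all three are and they form an IHX
relation. Also, a diagram of degree at most $n$ has at most $2n$ vertices. So
$\tau$ descends to $R[x_1,\dots,x_N]$. If $\Gamma$ has degree at most $n$,
then it has $e\le3n\le N$ edges, and exactly $e!$ terms in the contraction
$W_\fd(\Gamma)(x)$ are good. Thus $\tau(W_\fd(\Gamma))=w(\Gamma)$, and (Z1)
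finishes the proof.

(b) By (Z1) it suffices to show that every gauge algebra $\fd$ with $d$
parameters kills the non-zero element $P^{7d}\omega_4$. Write $P^d\omega_4$
as a combination of hairy graphs. Each has $30d$ core vertices. Inserting $P$
at $6d$ distinct core vertices of each graph gives a combination $\Gamma$ of
hairy graphs that represents $P^{7d}\omega_4$.

The base ring of $\fd$ is a quotient of the ring $\C\{t_1,\dots,t_d\}$ of
convergent power series. Lift $c$ and a point $x\in\fd$ to this ring. Put
$D=c(x,\cdot,\cdot)$ and $f=\Gamma(c,D)$. Let $\mathcal I$ be the ideal
generated by the entries of $J(c)$. It contains the entries of $D\cdot c$,
and it maps to zero in the base ring. It is enough to prove that
$f\in\mathcal I$.

Restrict to an analytic arc $t=t(\e)$ through the origin, along which all
elements of $\mathcal I$ have valuation at least $T$. Then $(c,D)$ has
precision $T$. Take $g$ as in Proposition \ref{p:stable}(a). The tensors $gc$
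and $gD$ have entries in $\cO$. Since $P$ is connected and homogeneous, it
vanishes on $\big(\bigoplus_i\mu_ic_{\fs_i}\big)\oplus0$, and therefore
$\nu(P(gc))\ge T/6$. Every term of $f=\Gamma(gc,gD)$ contains $6d$ factors
$P(gc)$. Hence $\nu(f)\ge dT$.

So along every arc $f$ vanishes to at least the order of the ideal
$\mathcal I^d$. By the curve criterion \cite{LT}, this means that $f$ lies in
the integral closure of $\mathcal I^d$. The Brian\c{c}on-Skoda theorem
(\cite{BS}, \cite[Chapter 13]{HS}) states that in $d$ variables this integral
closure is contained in $\mathcal I$.
\end{proof}

One nilpotent parameter thus gives exactly the invariants of semisimple Lie
algebras, in the order described by Theorem \ref{t:main}, while all Vassiliev
invariants together require an unbounded number of parameters. We have not
determined the space of invariants for any fixed $d\ge2$. In particular, we
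do not know the least $d$ for which a gauge algebra with $d$ parameters sees
an invariant that all semisimple Lie algebras miss.

\end{document}
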